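\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cH}{\widetilde{H}}
\newcommand{\cI}{\widetilde{I}}
\newcommand{\cL}{\widetilde{L}}
\newcommand{\cY}{\widetilde{Y}}
\newcommand{\cnabla}{\widetilde{\nabla}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\cmG}{\widetilde{\mathcal{G}}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kso}{\mathfrak{so}}
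\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conformal invariants of submanifolds]{Completeness of the ambient construction for conformal invariants of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every orientation-independent local scalar conformal invariant of a submanifold, in any dimension, codimension and weight, is the restriction of a tangential Riemannian invariant of an ambient extension.
Consequently, the Weyl invariants of the extrinsic ambient space exhaust these invariants in all weights when the manifold and the submanifold are odd-dimensional, and at least through the critical weight in general.
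This is the submanifold analogue of the theorem of Bailey, Eastwood and Graham.
As an application, we find all orientation-independent polynomial M\"obius invariants of odd-dimensional submanifolds of Euclidean space.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The Fefferman--Graham ambient metric~\cite{FG} turns Riemannian invariants into conformal ones.
A complete contraction of covariant derivatives of its curvature restricts to a scalar conformal invariant, provided it does not see the indeterminacy of the ambient metric in even dimensions.
Linear combinations of these restrictions are called Weyl invariants.
The problem of showing that a construction of this kind gives every invariant goes back to Fefferman~\cite{Fefferman}.
Bailey, Eastwood and Graham~\cite{BEG} solved it for orientation-independent invariants of conformal $n$-manifolds, in all weights if $n$ is odd and through the critical weight $-n$ if $n$ is even; see also~\cite[Chapter~9]{FG}.
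Some orientation-dependent invariants are not Weyl invariants~\cite{BaileyGover}, and the remaining weights in even dimensions require other methods~\cite{Gover,GrahamHirachi}.

The corresponding problem for a submanifold $Y^k \subset (M^n,[g])$ is older and less well understood.
Fialkow~\cite{Fialkow} obtained invariants by normalizing the metric away from umbilic points, but these are in general not polynomial.
Polynomial invariants have been constructed from singular Yamabe metrics~\cite{GoverWaldron}, by tractor calculus~\cite{CGS}, and by direct computation in weight $-4$~\cite{CGKTW}.
Most recently, Case, Khaitan, Lin, Tyrrell and Yuan~\cite{CKLTY} constructed them from the \defn{extrinsic ambient space}, in which $Y$ is extended to a formally minimal submanifold of the ambient space (cf.\ \cite{GrahamWitten,CGK}).
In the converse direction, Blitz~\cite{Blitz} identified tensors in terms of which a large class of hypersurface invariants can be written, though a general expression in these tensors is not conformally invariant.
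To our knowledge, no analogue of the Bailey--Eastwood--Graham theorem has been proved for submanifolds, even for hypersurfaces in Euclidean space.

The purpose of this article is to prove such a theorem in every dimension and codimension.

Our starting point is the way in which Case, Lin and Yuan~\cite{CLY} constructed the curved Ovsienko--Redou operators.
They extend the arguments of a bidifferential operator to the ambient space arbitrarily, and ask which ambient expressions are tangential, meaning insensitive to the extension.
This device originates in~\cite{GJMS}.
It allows them to reach the exceptional weights at which harmonic extension is obstructed.
We treat the metric and the submanifold in the same way, dropping both the Einstein equation and the minimal surface equation.
What remains is a \defn{straight extension}: a Lorentzian manifold $(\cmG,\cg)$ containing the metric bundle $\mG$, whose dilation field $X$ satisfies $\cnabla X = \mathrm{Id}$, together with a dilation-invariant submanifold $\cY$ extending $\mG\rvert_Y$.
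A natural scalar of the pair $\cY \subset \cmG$ is \defn{tangential} if its restriction to $\mG\rvert_Y$ is the same for all straight extensions.

Throughout, $1 \leq k < n$ and $n \geq 3$.
The \defn{order} of a contraction of curvature tensors and second fundamental forms is the number of derivatives of the metric that it contains, and its \defn{length} is the number of these factors.
A scalar of order $w$ has weight $-w$.
Invariants do not depend on orientations unless we say so.
See \cref{sec:bg} for precise definitions.

Our first result holds in all dimensions and weights.

\begin{theorem}
\label{tangential}
The scalar conformal invariants of order $w$ of $k$-dimensional submanifolds of $n$-manifolds are exactly the restrictions of the tangential natural scalars of order $w$.
An invariant of length at least $d$ is the restriction of a tangential scalar of length at least $d$.
\end{theorem}

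For example, if $\cL$ is the second fundamental form of $\cY$ and $\cH := \tr\cL$, then $\lvert\cL\rvert^2 - \frac{1}{k}\lvert\cH\rvert^2$ is tangential.
It restricts to the squared length of the trace-free second fundamental form $\mathring{L}$ of $Y$.

A tangential scalar may be evaluated on any straight extension.
Choosing the extrinsic ambient space gives our main result.

\begin{theorem}
\label{weyl}
Let $w,d \in \bN$ satisfy both of the following conditions:
\begin{enumerate}
 \item $k$ is odd or $w-d<k$;
 \item $n$ is odd or $w-d<n-1$.
\end{enumerate}
Then each complete contraction of order $w$ and length at least $d$ on the extrinsic ambient space restricts to a conformal invariant, and every scalar conformal invariant of order $w$ and length at least $d$ is a linear combination of these restrictions.
\end{theorem}

We again call these linear combinations \defn{Weyl invariants}.
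Take $d=1$.
If $k$ and $n$ are odd, then every scalar conformal submanifold invariant is a Weyl invariant.
For arbitrary $k$ and $n$, the same is true when $w \leq k$.
This includes the critical order $w=k$, which is the one that occurs in generalized Willmore energies and in the Gauss--Bonnet formula for the renormalized area~\cite{CGKTW}.

The conditions in \cref{weyl} serve only to avoid the indeterminacy of the extrinsic ambient space.
When they fail, \cref{tangential} still characterizes the invariants, but we do not have an explicit spanning set for the tangential scalars.

\Cref{tangential} is a case of a result which also covers tensors and orientation-dependent invariants.
At a point of $\mG\rvert_Y$, projection identifies $N\cY$ with $NY$ and $(T\cY \cap X^\perp)/\bR X$ with $TY$.
Applying $v \mapsto X \wedge v$ to each tangential index therefore identifies a conformally invariant section $T$ of $(TY)^{\otimes r} \otimes (NY)^{\otimes s}$ with a section $\widehat{T}$ of $(\Lambda^2T\cY)^{\otimes r} \otimes (N\cY)^{\otimes s}$ along $\mG\rvert_Y$.

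\begin{theorem}
\label{tensors}
Let $T$ be a conformal submanifold invariant of order $w$ with $r$ tangential and $s$ normal indices, possibly depending on orientations of $TY$ and $NY$.
Suppose that either
\begin{enumerate}
 \item $r=0$ and $T$ does not depend on an orientation of $TY$; or
 \item $w<k+r$ or $w>2k+2r$.
\end{enumerate}
Then $\widehat{T}$ is given, on every straight extension, by one universal linear combination of partial contractions of the projections of $\cnabla^p\widetilde{\Rm}$, the tensors $\onabla^q\cL$, the vector $X$, the metrics, and at most one copy of the volume form of each bundle on whose orientation $T$ depends.
In these contractions $X$ is not contracted into a curvature factor $\cnabla^p\widetilde{\Rm}$ or $\onabla^q\cL$.
\end{theorem}

Thus, for each tensor type, the ambient construction misses at most a finite-dimensional space of invariants.
Exceptions do occur; see Remark~\ref{exception}.

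Our method also applies to M\"obius geometry.
A \defn{M\"obius invariant} of order $w$ is a linear combination $I$ of complete contractions of the tensors $\onabla^qL$ of submanifolds $Y \subset \bR^n$ such that $I^{\varphi(Y)} \circ \varphi = \lvert\varphi'\rvert^{-w}I^Y$ for all M\"obius transformations $\varphi$.
It is not clear from this definition that $I$ has a conformally invariant extension to curved backgrounds.

\begin{theorem}
\label{moebius}
Suppose that $k$ is odd or $w-d<k$.
Let $\cY \subset \bR^{n+1,1}$ be the formally minimal extension of $Y \subset \bR^n$.
Then each complete contraction of the tensors $\onabla^q\cL$ of order $w$ and length at least $d$ restricts to a M\"obius invariant, and every M\"obius invariant of order $w$ and length at least $d$ is a linear combination of these restrictions.
If also $n$ is odd or $w-d<n-1$, then every such invariant extends to a conformal invariant of submanifolds of arbitrary $n$-manifolds.
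\end{theorem}

For instance, when $k \neq 2$, minimality and the Codazzi equation leave only $\lvert\onabla\cL\rvert^2$ and the quartic contractions of $\mathring{L}$ in order four.

As in~\cite{Fefferman,EastwoodGraham,BEG,FG}, we reduce these theorems to a question about polynomials which are invariant under the stabilizer of a null vector.
Ambient expressions that do not depend on an indeterminate extension also appear in work of Hirachi~\cite{Hirachi} and Graham and Hirachi~\cite{GrahamHirachi}.
Our solution of the algebraic question differs from that of~\cite{BEG}, which treats low and high degrees by separate arguments adapted to trace-free tensors.
Since no field equations are imposed, we can enlarge the space of linearized curvatures to an inverse limit of representations of the full orthogonal group, where Weyl's theorem applies.
The obstruction to extending an invariant to this larger space is controlled by the Lie algebra cohomology of a few finite-dimensional representations.

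The rest of the article proceeds as follows.

In \cref{sec:bg} we define natural tensors and straight extensions.

In \cref{sec:linear} we describe the linearized curvature of a straight extension.

In \cref{sec:algebra} we determine the invariant polynomials in the linearized curvature.

In \cref{sec:classification} we prove \cref{tangential,tensors}.

In \cref{sec:weyl} we prove \cref{weyl,moebius}.

\section{Background}
\label{sec:bg}

All of our considerations are local.
Let $Y^k$ be a submanifold of a Riemannian manifold $(M^n,g)$.
Denote by $L$ its second fundamental form and by $\onabla$ the induced connection on $TY$ and $NY$.
Following~\cite{CGKTW}, a \defn{natural tensor} is a linear combination of partial contractions of
\begin{equation*}
 \nabla^{p_1}\Rm \otimes \dotsm \otimes \nabla^{p_i}\Rm \otimes \onabla^{q_1}L \otimes \dotsm \otimes \onabla^{q_j}L
\end{equation*}
and copies of the metric, each index being projected to $TY$ or $NY$.
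This contraction has length $i+j$ and order $\sum(p_a+2) + \sum(q_b+1)$.
A natural tensor has \defn{length at least $d$} if it can be written using only contractions of length at least $d$.
Orientation-dependent natural tensors may also contain the volume forms of $TY$ and $NY$.
A natural tensor of order $w$ is a \defn{conformal invariant} if its components in an orthonormal frame are multiplied by $e^{-w\Upsilon}$ when $g$ is replaced by $e^{2\Upsilon}g$ and the frame is rescaled.

Coordinates $x=(x',x'') \in \bR^k \times \bR^{n-k}$ are \defn{adapted} if $Y = \{x''=0\}$ and $g_{ij}(0)=\delta_{ij}$.
An isometry-invariant scalar whose value at the origin is a universal polynomial in the Taylor coefficients of $g$ in adapted coordinates is natural~\cite{GrahamKuo}.
By \defn{Weyl's theorem} we mean the fact~\cite{Weyl} that the tensors fixed by an orthogonal group are linear combinations of products of the metric, and that for a special orthogonal group one copy of the volume form may also occur.

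Let $\pi \colon \mG \to M$ be the ray bundle of metrics in $[g]$.
A \defn{pre-ambient space} is a dilation-invariant neighborhood $\cmG$ of $\mG \times \{0\}$ in $\mG \times \bR$, with a Lorentzian metric $\cg$ which is homogeneous of degree two and pulls back to the tautological tensor on $\mG$.
It is \defn{straight} if the generator $X$ of the dilations satisfies $\cnabla X = \mathrm{Id}$.
Equivalently,
\begin{equation}
 \label{eqn:straight}
 X \hook \cg = \tfrac{1}{2}dQ , \qquad Q := \cg(X,X) .
\end{equation}
A \defn{straight extension} of $Y \subset (M,[g])$ is a straight pre-ambient space together with a dilation-invariant submanifold $\cY$ of dimension $k+2$ which meets $\mG$ transversely in $\mG\rvert_Y$.
Transversality implies that $\cY$ is Lorentzian near $\mG\rvert_Y$, so natural tensors of $\cY \subset \cmG$ are defined.
A natural scalar $\cI$ of order $w$ is homogeneous of degree $-w$.
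Its pullbacks $I^g$ by the sections $g \in [g]$ of $\mG$ therefore satisfy
\begin{equation}
 \label{eqn:transformation}
 I^{e^{2\Upsilon}g} = e^{-w\Upsilon}I^g .
\end{equation}

Fix $g \in [g]$ and adapted coordinates.
After a homogeneous diffeomorphism fixing $\mG$ pointwise, every straight extension has the \defn{normal form}~\cite[Chapters~2--3]{FG}
\begin{equation}
 \label{eqn:normal-form}
 \cg = 2\rho\,dt^2 + 2t\,dt\,d\rho + t^2g_\rho , \qquad \cY = \{ x'' = f(x',\rho) \} ,
\end{equation}
where $g_0=g$ and $f(x',0)=0$.
Conversely, any such $g_\rho$ and $f$ define a straight extension.
The \defn{variables} of~\eqref{eqn:normal-form} are the derivatives $\partial_x^\beta\partial_\rho^jg_\rho$, $\lvert\beta\rvert+j \geq 1$, and $\partial_x^\beta\partial_\rho^jf$, $j \geq 1$, at the origin.
We give them the weights $\lvert\beta\rvert+2j$ and $\lvert\beta\rvert+2j-1$, respectively.

\begin{lemma}
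\label{variables}
The value at $(t,x,\rho)=(1,0,0)$ of a complete contraction of order $w$ and length $d \geq 1$ is a universal polynomial in the variables of weight at most $w-d+1$.
\end{lemma}

\begin{proof}
At this point the determinants of $\cg$ and of the induced metric on $\cY$ equal $-1$, so the value is a polynomial in the variables.
The substitution $(t,x,\rho) \mapsto (t/c,cx,c^2\rho)$ preserves the normal form and shows that each monomial has total weight $w$.
If all variables vanish, then to infinite order $\cg$ is flat and $\cY$ is totally geodesic.
Hence each monomial contains at least $d$ variables, and each of these has weight at least one.
\end{proof}

\section{The linearized curvature of a straight extension}
\label{sec:linear}

In this section we identify the tangent space to the space of straight extensions at the flat model, and compare it with a larger space of homogeneous tensor fields.

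Let $\bW = \bR^{n+2}$ have basis $e_0,\dotsc,e_n,e_\infty$, coordinates $z^A$, and the metric $\eta$ with quadratic form $Q = 2z^0z^\infty + \sum_{i=1}^n(z^i)^2$.
Set
\begin{equation*}
 e := e_0, \qquad X := z^A\partial_A , \qquad \bV := \bR e \oplus \bR^k \oplus \bR e_\infty , \qquad \bE := \bV^\perp ,
\end{equation*}
where $\bR^k$ is spanned by $e_1,\dotsc,e_k$.
We use indices $A,B,\dotsc$ for $\bW$, indices $a,b,c$ for $\bV$, and $\alpha$ for $\bE$.

Let $G := G_1 \times G_2$, where $G_1 = O(\bV)$ and $G_2 = O(\bE)$.
For invariants which depend on an orientation of $TY$ or $NY$, replace the corresponding factor by the special orthogonal group.
The stabilizer of $e$ in $G$ is
\begin{equation*}
 S = (K \times G_2) \ltimes \exp\kn ,
\end{equation*}
where $K$ is $O(k)$ or $SO(k)$, and the abelian Lie algebra $\kn$ consists of the maps
\begin{equation}
 \label{eqn:n}
 N_ve_\infty = v, \qquad N_vv' = -\langle v,v'\rangle e, \qquad N_ve = 0 \qquad (v,v' \in \bR^k) .
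\end{equation}

A \defn{field} is a formal power series at $e$, on $\bW$ or on $\bV$, with values in a tensor space.
It has \defn{degree} $j$ if its components satisfy $X\phi = j\phi$.
Such a field is determined by its restriction to $\{z^0=1\}$ and extends along the ray through $e$.
It can therefore be pulled back by the isometries
\begin{equation*}
 b_c(z^0,z^i,z^\infty) := (c^{-1}z^0,z^i,cz^\infty), \qquad c>0 .
\end{equation*}
The \defn{dual} of a space of fields consists of the linear functionals which involve finitely many Taylor coefficients.
Our spaces of fields are linearly compact and our maps are continuous, so taking duals preserves exact sequences.

We let $b_c$ act on functions of fields by $(b_cP)(\phi) := P(b_c^\ast\phi)$, and say that a vector has \defn{weight} $m$ if $b_c$ multiplies it by $c^m$.
Thus $e$ and $e_\infty$ have weights $-1$ and $1$, and $\kn$ lowers weights by one.
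A \defn{module} is a union of finite-dimensional representations of the group generated by $S$ and the $b_c$ on which the $b_c$ are diagonalizable.
In particular, $\kn$ acts locally nilpotently on a module.

Let $h$ be a symmetric two-tensor field on $\bW$ and let $u$ be an $\bE$-valued field on $\bV$.
The linearized curvature of $\eta+h$ and the linearized second fundamental form of the graph of $u$ are
\begin{align*}
 R_{ABCD} & := \partial_B\Gamma_{ACD} - \partial_A\Gamma_{BCD} , \\
 L_{ab\alpha} & := \partial_a\partial_bu_\alpha + \Gamma_{ab\alpha}\rvert_{\bV} ,
\end{align*}
where $\Gamma_{ACD} := \frac{1}{2}(\partial_Ah_{CD} + \partial_Ch_{AD} - \partial_Dh_{AC})$.
They satisfy the Bianchi identities and the Codazzi equation
\begin{equation}
 \label{eqn:codazzi}
 \partial_cL_{ab\alpha} - \partial_aL_{cb\alpha} = R_{acb\alpha}\rvert_{\bV} .
\end{equation}
If $h$ has degree zero and $\theta := X \hook h$, then
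\begin{equation}
 \label{eqn:contract}
 X^A\Gamma_{ACD} = \tfrac{1}{2}(d\theta)_{CD}, \qquad X^AR_{ABCD} = \tfrac{1}{2}\partial_B(d\theta)_{CD} .
\end{equation}

We need three spaces.
\begin{itemize}
 \item $\mH$ consists of the pairs $(h,u)$ of degrees $0$ and $1$, respectively, with $X \hook h=0$ and such that $h$, $u$ and $du$ vanish at $e$.
 \item $\mC$ consists of the pairs $(R,L)$, arising from arbitrary $(h,u)$, which have degrees $-2$ and $-1$, respectively.
 \item $\mJ \subset \mC$ is the subspace on which $X \hook R=0$ and $X \hook L=0$.
\end{itemize}
By~\eqref{eqn:straight}, an element of $\mH$ determines a formal straight extension, with metric $\eta+h$ and with $\cY$ the graph of $u$.
The following lemma takes the place of the jet isomorphism theorem of~\cite[Chapter~8]{FG}.

\begin{lemma}
\label{jets}
The map $(h,u) \mapsto (R,L)$ sends $\mH$ onto $\mJ$.
Each element of its kernel has the form $(\mL_\xi\eta, -\xi^{\bE}\rvert_{\bV})$, where $\xi$ is a vector field such that $[X,\xi]=0$, $\xi Q=0$, and $\xi$ and $\partial\xi$ vanish at $e$.
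\end{lemma}

\begin{proof}
The image lies in $\mJ$ by~\eqref{eqn:contract}.

Let $(R,L) \in \mJ$.
Regard $R$ as a closed $\kso(\bW)$-valued two-form.
It is annihilated by $X$, and so is pulled back from $\{z^0=1\}$ by the radial projection.
The Poincar\'e lemma on this slice gives $R=d\omega$, where $\omega_{ACD}$ has degree $-1$, vanishes at $e$, and satisfies $X^A\omega_{ACD}=0$.
The torsion of the connection $\varepsilon\omega$ with respect to the coframe $dz + \varepsilon\omega z$ is $\varepsilon Rz + O(\varepsilon^2)$, and $Rz=0$ by the pair symmetry of $R$.
Thus $\varepsilon\omega$ is, to first order, the Levi-Civita connection of this coframe.
It follows that $R$ is the linearized curvature of
\begin{equation*}
 h_{AB} := (\omega_{ABD} + \omega_{BAD})z^D .
\end{equation*}
Note that $(h,0) \in \mH$.
By~\eqref{eqn:codazzi}, $\partial_c(L_{ab\alpha} - \Gamma_{ab\alpha})$ is symmetric in $a,b,c$.
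Hence $L_{ab\alpha} - \Gamma_{ab\alpha} = \partial_a\partial_bu_\alpha$ for some $u$ with $u(e)=0$ and $du(e)=0$.
Contracting with $X$ gives $d(Xu-u)=0$, so $u$ has degree one.

Now suppose that $(h,u) \in \mH$ has $R=0$ and $L=0$.
Then $\partial_B\Gamma_{ACD}$ is symmetric in $A,B,C$.
Thus $\Gamma_{ACD} = \partial_A\partial_C\xi_D$, where $\xi$ and $\partial\xi$ vanish at $e$.
The difference $h - \mL_\xi\eta$ is constant, and hence zero.
Equation~\eqref{eqn:contract} implies that $X\xi_D - \xi_D$ is constant, and hence zero; that is, $[X,\xi]=0$.
Therefore $0 = X \hook h = d\langle X,\xi\rangle$, which gives $\xi Q=0$.
Finally, $L=0$ says that $u + \xi^{\bE}\rvert_{\bV}$ has vanishing Hessian, so it vanishes.
\end{proof}

We next describe $\mC/\mJ$.
Let $\mD$ be the space of fields $\Sigma_{BCD} = \partial_B\Omega_{CD}$ of degree $-1$, where $\Omega$ is a closed two-form.
Let $\mD_0 \subset \mD$ be defined by $X^B\Sigma_{BCD}=0$, and let $\mC_0 \subset \mC$ be defined by $X \hook R=0$.

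\begin{lemma}
\label{sequences}
Contraction of $X$ into $\Sigma$, $R$ and $L$, respectively, gives exact sequences
\begin{gather*}
 0 \to \mD_0 \to \mD \to \Lambda^2\bW^\ast \to 0 , \\
 0 \to \mC_0 \to \mC \to \mD_0 \to 0 , \\
 0 \to \mJ \to \mC_0 \to \bV^\ast \otimes \bE \to 0 ,
\end{gather*}
all of whose maps commute with $S$ and with $b_c$.
\end{lemma}

\begin{proof}
Equivariance is clear.

The field $\partial\Omega$ has degree $-1$ if and only if $X^B\partial_B\Omega_{CD}$ is constant.
Any constant two-form is $d\theta_0$ for a one-form $\theta_0$ with linear coefficients, and it is attained by $\Omega = d(\theta_0\log z^0)$.
This gives the first sequence.

Let $(R,L) \in \mC$.
As a $\Lambda^2\bW^\ast$-valued two-form, $R$ is closed and dilation-invariant.
Cartan's formula shows that $X \hook R$ is closed, so $X^AR_{ABCD} = \partial_B\Omega_{CD}$ for some two-form $\Omega$.
The first Bianchi identity gives $d\Omega=0$, and skew symmetry gives $X \hook R \in \mD_0$.
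Conversely, if $\partial\Omega \in \mD_0$, then $\Omega$ has degree zero.
Hence $\theta := X \hook \Omega$ satisfies $d\theta = 2\Omega$ and $\theta(X)=0$.
The field
\begin{equation*}
 h := (z^0)^{-1}(dz^0 \otimes \theta + \theta \otimes dz^0)
\end{equation*}
has degree zero and $X \hook h = \theta$.
By~\eqref{eqn:contract}, the element of $\mC$ determined by $(h,0)$ maps to $\partial\Omega$.
This gives the second sequence.

For $(R,L) \in \mC$, Equation~\eqref{eqn:codazzi} implies that $\partial_c(X^aL_{ab\alpha}) = X^aR_{acb\alpha}$.
Thus $X \hook L$ is constant on $\mC_0$.
A linear map $\ell \colon \bV \to \bE$ is attained by $h=0$ and $u = \ell(z)\log z^0$.
\end{proof}

The advantage of $\mC$ over $\mJ$ is that it is built from representations of $G$.
For $l \geq 1$, let $\mT_l$ be the space of pairs $(R,L)$ arising from $h$ and $u$ which are homogeneous polynomials in $z-e$ of degrees $l$ and $l+1$.
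Identifying $(R,L)$ with the constant tensors $(\partial^{l-2}R,\partial^{l-1}L)$ makes $\mT_l$ a finite-dimensional tensor representation of $G$.
Here $R$ is absent if $l=1$.

\begin{lemma}
\label{acyclic}
As a representation of $S$, the dual $\mC^\ast$ is the increasing union of the spaces $\mT_l^\ast$.
Moreover, for every module $U$ and every $q \geq 1$,
\begin{equation*}
 H^q(\kn;\mC^\ast \otimes U) = 0, \qquad H^q(\kn;\mD^\ast \otimes U) = 0 .
\end{equation*}
\end{lemma}

\begin{proof}
Expand $(R,L) = \sum_l T_l$ with $T_l \in \mT_l$.
The field $X$ is the sum of $\partial_e$ and the Euler field centered at $e$.
Hence $(R,L) \in \mC$ if and only if
\begin{equation*}
 \partial_eT_{l+1} = -lT_l \qquad \text{for all $l \geq 1$} .
\end{equation*}
No coefficient in this recursion vanishes.
Multiplying $T_l$ by $(-1)^l/(l-1)!$ identifies $\mC$ with the inverse limit of the maps $\partial_e \colon \mT_{l+1} \to \mT_l$.
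These are surjective, as one sees by integrating $h$ and $u$ in the direction $e$.
This proves the first claim.

For $v \in \bV$, the transposes of $\partial_v \colon \mT_{l+1} \to \mT_l$ commute with those of $\partial_e$.
They therefore induce commuting endomorphisms $\mu_v$ of the direct limit $\mC^\ast$, and $\mu_e=1$.
Equivariance gives $[N_v,\mu_{v'}] = \mu_{N_vv'}$.
On $\mC^\ast \otimes U$, set $y_i := -\mu_{e_i} \otimes 1$ and $N_i := N_{e_i}$ for $1 \leq i \leq k$.
By~\eqref{eqn:n},
\begin{equation*}
 [N_i,y_j] = \delta_{ij}, \qquad [y_i,y_j] = [N_i,N_j] = 0 .
\end{equation*}
Since the $N_i$ are locally nilpotent, Taylor's formula gives
\begin{equation*}
 \mC^\ast \otimes U = \bR[y_1,\dotsc,y_k] \otimes (\mC^\ast \otimes U)^{\kn} ,
\end{equation*}
with $N_i$ acting as $\partial/\partial y_i$.
The complex computing $H^q(\kn;\mC^\ast \otimes U)$ is thus a polynomial de Rham complex, which is exact in positive degrees.

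The Taylor coefficients of $\Sigma \in \mD$ of polynomial degree $l-1$ obey the same recursion, so the same argument applies to $\mD^\ast$.
\end{proof}

\section{Invariants of the linearized curvature}
\label{sec:algebra}

In this section we show that invariant polynomials on $\mJ$ extend to $\mC$, and deduce that they are contractions.

Fix a weight $m$ and set $F := (\Lambda^2\bV)^{\otimes r} \otimes \bE^{\otimes s}$.
Given a module $U$, denote by $H^q(U)$ the space of $K$-fixed vectors of weight $m$ in $H^q(\kn;U)$.
Because $K$ is compact, a short exact sequence of modules induces a long exact sequence of these spaces.
We say that $U$ is \defn{unobstructed} if
\begin{equation*}
 H^q(U \otimes \bV^{\otimes j}) = 0 \qquad \text{whenever $q \geq 1$ and $0 \leq j \leq q$} .
\end{equation*}

\begin{lemma}
\label{base}
The module $F$ is unobstructed if either
\begin{enumerate}
 \item $r=0$ and $K=O(k)$; or
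 \item $m<k$ or $m>2k+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $s=0$, since $K$, $\kn$ and $b_c$ act trivially on $\bE$.

In the first case, consider an $O(k)$-equivariant cochain $\Lambda^q\bR^k \to \bV^{\otimes j}$ with $j \leq q$.
As a representation of $O(k)$, the target is a sum of copies of $(\bR^k)^{\otimes i}$, $i \leq j$, exactly one of which has $i=j$.
By Weyl's theorem, the cochain is built from pairings.
Two of its arguments cannot be paired, since it is alternating.
Hence it vanishes unless $j=q$, in which case it is a multiple of
\begin{equation*}
 \iota(v_1,\dotsc,v_q) := v_1 \wedge \dotsm \wedge v_q .
\end{equation*}
By~\eqref{eqn:n}, the coboundary of $(v_2,\dotsc,v_q) \mapsto e_\infty \wedge v_2 \wedge \dotsm \wedge v_q$ is $q\iota$; the terms containing inner products cancel by skew symmetry.

In the second case, let $F'$ be an irreducible $\kso(k+2,\mathbb{C})$-summand of the complexification of $F \otimes \bV^{\otimes j}$, where $j \leq q \leq k$.
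Its largest weight $\lambda$ for $b_c$ satisfies $0 \leq \lambda \leq k+r$.
If $0<q<k$, then Kostant's theorem~\cite{Kostant} shows that the highest weight of each $\kso(k)$-summand of $H^q(\kn;F')$ has first entry of absolute value $\lambda+1$.
In particular, there are no $K$-fixed vectors.
If $q=k$, then $H^k(\kn;F') = \Lambda^k\kn^\ast \otimes F'/\kn F'$ has weight $k+\lambda \neq m$.
\end{proof}

The next lemma is the main step.
In its proof, each factor of $\bV$ contributed by Lemma~\ref{sequences} is accompanied by an increase in the cohomological degree.

\begin{lemma}
\label{lift}
If $U$ is unobstructed, then so is $\mJ^\ast \otimes U$, and the restriction map
\begin{equation*}
 H^0(\mC^\ast \otimes U) \to H^0(\mJ^\ast \otimes U)
\end{equation*}
is surjective.
\end{lemma}

\begin{proof}
Set $\mK := (\mC/\mJ)^\ast$.
Dualizing Lemma~\ref{sequences} gives exact sequences of modules
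\begin{gather}
 \label{eqn:first} 0 \to \Lambda^2\bW \to \mD^\ast \to \mD_0^\ast \to 0 , \\
 \label{eqn:second} 0 \to \mD_0^\ast \to \mK \to \bV \otimes \bE \to 0 , \\
 \label{eqn:third} 0 \to \mK \to \mC^\ast \to \mJ^\ast \to 0 .
\end{gather}
Let $0 \leq j \leq q$, where now $q=0$ is allowed, and write $U_j := U \otimes \bV^{\otimes j}$.
Note that $\Lambda^2\bW = \Lambda^2\bV \oplus (\bV \otimes \bE) \oplus \Lambda^2\bE$.
Since $U$ is unobstructed, \eqref{eqn:first} and Lemma~\ref{acyclic} give
\begin{equation*}
 H^{q+1}(\mD_0^\ast \otimes U_j) \cong H^{q+2}(\Lambda^2\bW \otimes U_j) = 0 .
\end{equation*}
Also $H^{q+1}(\bV \otimes \bE \otimes U_j)=0$.
It follows from~\eqref{eqn:second} that $H^{q+1}(\mK \otimes U_j)=0$.
By~\eqref{eqn:third}, the map
\begin{equation*}
 H^q(\mC^\ast \otimes U_j) \to H^q(\mJ^\ast \otimes U_j)
\end{equation*}
is surjective.
For $q=0$ this is the second claim.
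For $q \geq 1$ its domain vanishes by Lemma~\ref{acyclic}, which gives the first claim.
\end{proof}

\begin{proposition}
\label{linear-invariants}
Suppose that $F$ is unobstructed.
Let $P \colon \mJ \to F$ be an $S$-equivariant homogeneous polynomial of degree $d$ and weight $m$.
Then $P$ is a linear combination of partial contractions, each of weight $m$, of
\begin{enumerate}
 \item $d$ factors chosen from $\partial^qL(e)$ and the projections of $\partial^pR(e)$;
 \item copies of $e$, none of which is contracted into these factors; and
 \item the metrics, and at most one volume form for each special orthogonal factor of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Polarize $P$ to an $S$-fixed element of $H^0\bigl((\mJ^\ast)^{\otimes d} \otimes F\bigr)$.
By Lemmas~\ref{acyclic} and~\ref{lift}, every module $(\mC^\ast)^{\otimes i} \otimes (\mJ^\ast)^{\otimes j} \otimes F$ is unobstructed.
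Applying Lemma~\ref{lift} to one factor at a time lifts $P$ to $H^0\bigl((\mC^\ast)^{\otimes d} \otimes F\bigr)$.
Averaging over the compact group $G_2$ makes the lift $S$-fixed.
By Lemma~\ref{acyclic}, it lies in
\begin{equation*}
 E := (\mT_l^\ast)^{\otimes d} \otimes F
\end{equation*}
for some $l$.
This is a finite-dimensional tensor representation of $G$.

The $S$-fixed vectors in $E$ are spanned by eigenvectors $v$ of $b_c \in G$.
Such a vector is annihilated by $\kso(k)$ and $\kn$.
It is therefore a highest weight vector for $\kso(\bV)$ with the same highest weight as $e^{\otimes j}$, for some $j \geq 0$.
Hence there is a unique $\kso(\bV)$-equivariant map $\psi \colon S_0^j\bV \to E$ on trace-free symmetric tensors with $\psi(e^{\otimes j})=v$.
Uniqueness implies that $\psi$ commutes with $K \times G_2$.
Together with the identity component of $G_1$, this group generates a Zariski dense subgroup of $G$, so $\psi$ is $G$-equivariant.
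By complete reducibility and Weyl's theorem, $v$ is a linear combination of partial contractions of $e^{\otimes j}$, the tensors in~(3), and $d$ factors chosen from $\partial^{l-1}L(e)$ and the projections of $\partial^{l-2}R(e)$.

On $\mJ$ we may differentiate the identities
\begin{equation*}
 X \hook R=0, \qquad X \hook L=0, \qquad XR=-2R, \qquad XL=-L .
\end{equation*}
They show that contracting $e$ into any index of $\partial^pR(e)$ or $\partial^qL(e)$ gives zero or a linear combination of permutations of the same tensor with one less derivative.
Repeating this achieves~(2).
Finally, each contraction has a definite weight, so those of weight different from $m$ sum to zero.
\end{proof}

\section{Classification of conformal submanifold invariants}
\label{sec:classification}

We now pass from the linearized problem to the nonlinear one.
The difference between a conformal invariant and an ambient contraction may depend on the extension, so we carry out the induction in a larger class of invariants.

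Call a formal diffeomorphism $\Phi$ of $\bW$ \defn{admissible} if it fixes $e$, preserves $X$ and $Q$, and has $d\Phi_e \in S$.
By~\eqref{eqn:straight}, admissible diffeomorphisms act on $\mH$ by pulling back the metric $\eta+h$ and the graph of $u$.
A \defn{cone invariant} is a polynomial map $P \colon \mH \to F$ such that
\begin{equation*}
 P\bigl(\Phi^\ast(h,u)\bigr) = (d\Phi_e)^{-1}P(h,u)
\end{equation*}
for all admissible $\Phi$.
By an \defn{ambient contraction} we mean a partial contraction of the kind described in \cref{tensors}, skew-symmetrized to take values in $F$.
Since $h$ and $du$ vanish at $e$, the value at $e$ of an ambient contraction is a cone invariant.
Its weight is its order minus the number of factors of $X$.

\begin{proposition}
\label{cone}
Suppose that $F$ is unobstructed.
A cone invariant of weight $m$ which vanishes to order at least $d$ at $0 \in \mH$ is a linear combination of ambient contractions of weight $m$ and length at least $d$.
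\end{proposition}

\begin{proof}
Since $X \hook h=0$, an element of $\mH$ is determined by the restrictions of $h_{ij}$, $h_{i\infty}$, $h_{\infty\infty}$ and $u$ to $\{z^0=1\}$.
The derivative $\partial^\beta\partial_\infty^l$ of these functions at $e$, where $\beta$ is a multi-index in $z^1,\dotsc,z^n$, has weight $\lvert\beta\rvert+2l$ plus $0$, $1$, $2$ and $-1$, respectively.
By the normalization at $e$, all the derivatives which do not vanish identically on $\mH$ have positive weight.
The weights of $F$ are at least $-r$.
Hence a polynomial map of weight $m$ has degree at most $m+r$, and we may argue by downward induction on $d$.

Let $P$ be the given invariant and let $P_d$ be its homogeneous part of degree $d$.
The group $S$ acts linearly on $\mH$, so $P_d$ is $S$-equivariant.
Let $\xi$ be as in Lemma~\ref{jets}.
Its formal flow is admissible and has identity differential at $e$.
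Thus $P$ is annihilated by the induced polynomial vector field on $\mH$, whose value at $0$ is $(\mL_\xi\eta,-\xi^{\bE}\rvert_{\bV})$.
Taking terms of degree $d-1$ shows that $P_d$ is constant in this direction.
By Lemma~\ref{jets}, $P_d$ descends to a polynomial on $\mJ$.

Express $P_d$ as in Proposition~\ref{linear-invariants}, and replace $\partial^pR$, $\partial^qL$ and $e$ by $\cnabla^p\widetilde{\Rm}$, $\onabla^q\cL$ and $X$.
The result is a linear combination $C$ of ambient contractions of weight $m$ and length $d$.
Its curvature factors vanish at $0 \in \mH$ and have linearizations $\partial^pR(e)$ and $\partial^qL(e)$.
Therefore $P-C$ is a cone invariant which vanishes to order at least $d+1$.
\end{proof}

\begin{proof}[Proof of \cref{tensors}]
Let $(h,u) \in \mH$.
Pull back $\eta+h$ and the graph of $u$ by the section $x \mapsto (1,x,-\lvert x\rvert^2/2)$ of the null cone.
This gives a formal metric $g$ on $\bR^n$ with $g_{ij}(0)=\delta_{ij}$ and a formal submanifold $Y$ tangent to $\bR^k$ at the origin.
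Their Taylor coefficients are polynomials in those of $(h,u)$.
Define $P(h,u) \in F$ by applying $v \mapsto e \wedge v$ to each tangential index of $T^{g,Y}(0)$.
Then $P$ is a polynomial of weight $m=w-r$.

An admissible diffeomorphism $\Phi$ preserves the null cone and its rays.
It therefore induces a conformal equivalence between the corresponding pairs $(g,Y)$.
The conformal factor equals one at the origin because $\Phi$ fixes $e$, and the differential there is the $(K \times G_2)$-component of $d\Phi_e$.
Since $\exp\kn$ acts trivially on $e \wedge \bR^k$ and on $\bE$, the conformal invariance of $T$ implies that $P$ is a cone invariant.
Our hypotheses are those of Lemma~\ref{base}.
Hence Proposition~\ref{cone} expresses $P$ as a linear combination $C$ of ambient contractions.

It remains to show that $C=\widehat{T}$ at any point $\zeta \in \mG\rvert_Y$ of any straight extension.
Choose a linear isometry $T_\zeta\cmG \to \bW$ which takes $T_\zeta\cY$ to $\bV$ and $X$ to $e$, and which respects any given orientations.
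Choose functions $z^0,\dotsc,z^n$, homogeneous of degree one, whose differentials at $\zeta$ are the corresponding components of this isometry.
Euler's relation gives $z^0(\zeta)=1$ and $z^i(\zeta)=0$.
Set
\begin{equation*}
 z^\infty := \frac{1}{2z^0}\Bigl( Q - \sum_{i=1}^n (z^i)^2 \Bigr) .
\end{equation*}
By~\eqref{eqn:straight}, $dz^\infty$ is the remaining component of the isometry at $\zeta$.
Thus the $z^A$ are coordinates in which $\zeta=e$, the field $X$ is the Euler field, and $X \hook \cg = \frac{1}{2}dQ = X \hook \eta$.
The Taylor series of the extension at $\zeta$ is therefore given by an element of $\mH$, and $\widehat{T}(\zeta) = P(h,u) = C(\zeta)$.
\end{proof}

\begin{proof}[Proof of \cref{tangential}]
Let $I$ be a scalar conformal invariant of order $w$ and length at least $d$.
The associated cone invariant vanishes to order at least $d$, because $0 \in \mH$ corresponds to $\bR^k \subset \bR^n$.
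The preceding proof, with $r=s=0$ and no orientations, expresses $I$ on every straight extension by ambient contractions of length at least $d$.
In these, $X$ can only be contracted with itself, and $Q$ vanishes on $\mG$.
Hence $X$ may be omitted, and $I$ is the restriction of a tangential natural scalar of order $w$.

Conversely, let $\cI$ be tangential.
We may compute $I^g$ from~\eqref{eqn:normal-form} with $g_\rho=g$ and $f=0$.
Then $I^g$ is natural by Lemma~\ref{variables} and conformally invariant by~\eqref{eqn:transformation}.
\end{proof}

\begin{remark}
\label{exception}
The hypotheses of \cref{tensors} cannot simply be dropped.
The normal curvature of a surface in a four-manifold is a scalar conformal invariant of order two which changes sign with each of the two orientations.
An ambient contraction with these properties contains both volume forms and at most one factor of $X$, so it has order two or three.
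If $\cg$ is flat, then counting normal indices shows that its curvature factors are $\cL \otimes \cL$ or $\cL \otimes \onabla\cL$.
Each factor is symmetric in its tangential indices, so contraction with the four-index volume form of $\cY$ gives zero.
The normal curvature of a surface in $\bR^4$ need not vanish.
\end{remark}

\section{Weyl invariants}
\label{sec:weyl}

We finish by imposing the field equations.
An \defn{extrinsic ambient space} (cf.\ \cite{CKLTY}) is a straight extension such that
\begin{equation*}
 \Ric(\cg) = O(Q^{n/2-1}), \qquad \cH = O(Q^{k/2}) ,
\end{equation*}
where the first exponent is replaced by $\infty$ if $n$ is odd, and the second by $\infty$ if $k$ is odd.
The following lemma is due to Fefferman and Graham~\cite{FG} for the metric and, in the Poincar\'e picture, to Graham and Witten~\cite{GrahamWitten} for the submanifold.
We recall the recursion in order to keep track of weights.

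\begin{lemma}
\label{determined}
Extrinsic ambient spaces exist.
Let $\nu \in \bN$, and assume that $\nu \leq k$ if $k$ is even and that $\nu<n$ if $n$ is even.
Then each variable of weight at most $\nu$ of an extrinsic ambient space in normal form is a universal polynomial in the Taylor coefficients of $g$.
\end{lemma}

\begin{proof}
By~\cite[Chapters~2--3]{FG}, the Ricci condition has a solution of the form~\eqref{eqn:normal-form}, and it determines $\partial_\rho^jg_\rho\rvert_{\rho=0}$ as a natural tensor of $g$ for all $j$ if $n$ is odd and for $2j<n$ if $n$ is even.

Consider the defining functions $\phi^\alpha := t(x^\alpha - f^\alpha)$ of $\cY$.
Then
\begin{equation*}
 \langle \cH, \cnabla\phi^\alpha \rangle = \tr_{N\cY}\cnabla^2\phi^\alpha - \cDelta\phi^\alpha .
\end{equation*}
We have $X \hook \cnabla^2\phi^\alpha=0$, and the $\partial_\rho$-component of $\cnabla\phi^\alpha$ is $O(\rho)$ along $\cY$.
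Using the Christoffel symbols of~\eqref{eqn:normal-form}, and writing primes for $\rho$-derivatives, we obtain
\begin{equation*}
 t\langle \cH, \cnabla\phi \rangle = kf' - 2\rho f'' + \Psi_0 + \rho\Psi_1 .
\end{equation*}
Here $\Psi_0$ involves $f$ only through $f$, $\partial_xf$ and $\partial_x^2f$, while $\Psi_1$ also involves $f'$, $\partial_xf'$ and $\rho f''$.
If $f \sim \sum_{j \geq 1} f_j\rho^j$, then the coefficient of $\rho^{j-1}$ is the sum of
\begin{equation*}
 j(k+2-2j)f_j
\end{equation*}
and an expression in $g_\rho$ and $f_1,\dotsc,f_{j-1}$.
The condition on $\cH$ can thus be solved, and it determines $f_j$ for all $j$ if $k$ is odd and for $2j \leq k$ if $k$ is even.
By the scaling used in Lemma~\ref{variables}, the resulting polynomial formula for $\partial_x^\beta f_j(0)$ involves only variables of weight at most $\lvert\beta\rvert+2j-1$.
Induction on $j$ completes the proof.
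\end{proof}

\begin{proof}[Proof of \cref{weyl}]
Let $\cI$ be a complete contraction of order $w$ and length at least $d$, evaluated on an extrinsic ambient space.
Given $g \in [g]$, put this space in normal form.
Lemma~\ref{variables} and Lemma~\ref{determined}, with $\nu=w-d+1$, show that $I^g$ is a universal polynomial in the Taylor coefficients of $g$.
Hence $I^g$ is natural and independent of the choice of extrinsic ambient space.
It is conformally invariant by~\eqref{eqn:transformation}.

Conversely, \cref{tangential} writes a conformal invariant of order $w$ and length at least $d$ as the restriction of a linear combination of such contractions on any straight extension.
Take this extension to be an extrinsic ambient space.
\end{proof}

\begin{proof}[Proof of \cref{moebius}]
If $g$ is Euclidean and $g_\rho=g$, then~\eqref{eqn:normal-form} is an open subset of $\bR^{n+1,1}$, on which M\"obius transformations act by linear isometries.
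The proof of Lemma~\ref{determined} determines the variables of $f$ of weight at most $w-d+1$, now with no condition on $n$.
Lemma~\ref{variables} then shows that the stated contractions restrict to M\"obius invariants.

For the converse, repeat the arguments of \cref{sec:linear,sec:algebra,sec:classification} with $h=0$ throughout.
Now $\mT_l$ consists of the Hessians of polynomials, $\mC_0=\mC$, and $\mK = \bV \otimes \bE$.
Lemmas~\ref{acyclic} and~\ref{lift} and Proposition~\ref{linear-invariants} hold with the same proofs.
The map $\mH \to \mJ$ is an isomorphism, so the proof of Proposition~\ref{cone} needs only invariance under $S$.
A M\"obius invariant has this property, since $S$ acts on $\bR^n$ by M\"obius transformations which fix the origin and have conformal factor one there.
Moreover, any extension $\cY \subset \bR^{n+1,1}$ is brought to the normalized form at a given null point by a linear isometry.
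Thus a M\"obius invariant of order $w$ and length at least $d$ is given, on every such extension, by a linear combination of complete contractions of the tensors $\onabla^q\cL$ of order $w$ and length at least $d$.
In particular, this holds on the formally minimal extension.

Under the final hypothesis, \cref{weyl} shows that the same linear combination defines a conformal invariant in every background.
\end{proof}

\end{document}
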